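\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Asymptotic Optimality of Kernel One- and Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhu, Chen, Chen, and Yang that one- and two-sample tests based on the Maximum Mean Discrepancy (MMD) attain the best type-II error exponent at a fixed level, against every alternative. The original proof combines Sanov's theorem, an extension of it to two samples, and a theorem on the metrization of weak convergence. We replace all three by Markov's inequality applied to a single function in the reproducing kernel Hilbert space. This function comes from a minimizing sequence, as in the proof of the Hilbert projection theorem. One finite-sample bound then covers one-sample testing, two samples of proportional sizes, and two samples of very different sizes. The proof uses no topology on the sample space, and it applies to every bounded measurable characteristic kernel.
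\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider two problems of deciding whether distributions $P$ and $Q$ are equal. In one-sample testing, $P$ is given and we observe $m$ independent draws from $Q$. In two-sample testing, $P$ is also unknown and is seen through $n$ further draws. In both cases the type-I error probability must stay below a level $\alpha$, and the type-II error probability should decay at the largest possible exponential rate, whatever the alternative is.

For finite sample spaces, the one-sample problem was solved by Hoeffding \cite{Hoeffding1965}. Zhu, Chen, Chen, and Yang \cite{Zhu2021} showed that on locally compact Polish spaces both problems are solved by thresholding the Maximum Mean Discrepancy (MMD) \cite{Gretton2012} of a bounded continuous characteristic kernel. With $D(\cdot\|\cdot)$ denoting the Kullback-Leibler Divergence (KLD), the optimal exponent is $D(P\|Q)$ per draw from $Q$ if $P$ is known or $n/m\to\infty$. If $n/(n+m)\to c\in(0,1)$, the optimal exponent per observation is
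\begin{equation}
\label{eqn:Dstar}
D^*\coloneqq\inf_{R}\,\bigl(cD(R\|P)+(1-c)D(R\|Q)\bigr),
\end{equation}
where $R$ ranges over all probability measures.

The proof in \cite{Zhu2021} works with sets of probability measures. For two samples, it first establishes a Sanov theorem for pairs of empirical measures, by the method of types, finite partitions, and the $\tau$-topology. It then quotes a theorem saying that the MMD metrizes weak convergence. Finally, it lets the threshold vanish, using lower semi-continuity of the KLD, compactness of its level sets, and a covering argument. The quoted metrization theorem is true for the Gaussian and Laplace kernels, but it was later found to fail for some bounded continuous characteristic kernels \cite{SimonGabriel2023}.

The more recent proofs of these exponents that we know of concern finite alphabets. Grootveld, Chen, and Gandikota \cite{Grootveld2026} streamline the analysis of Hoeffding's test and extend it to two samples. Harsha, Ravi, and Koch \cite{Harsha2026} treat tests built from general smooth divergences. Ramdas \cite{Ramdas2026} constructs betting tests on general spaces and obtains their type-II error exponents in the finite case. All three analyses rest on the method of types.

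\subsection{Contributions}

We prove the optimality of the MMD tests, that is, Theorems~5, 6, 9, and 10 of \cite{Zhu2021}, without Sanov's theorem, types, weak convergence, or compactness. The result is Theorem~\ref{thm:main} below. It includes the thresholds of \cite{Zhu2021} and holds on any measurable space.

The idea is as follows. When the test accepts, the two sample means of any fixed function $f$ in the Reproducing Kernel Hilbert Space (RKHS) are close. A Chernoff bound \cite{Chernoff1952} for this scalar event therefore bounds the type-II error probability. Since $f$ appears only in the analysis, it may depend on $P$ and $Q$. We choose it by tilting the densities $p$ and $q$ in opposite directions, keeping their geometric mean $p^cq^{1-c}$ fixed, and minimizing their weighted total mass. Along a minimizing sequence both tilted densities converge. Their limits have the same kernel embedding, so they are equal, and hence both are $p^cq^{1-c}$. This gives the optimal exponent.

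The ingredients have precedents. The functional that we minimize belongs to the variational representations of $f$-divergences and R\'enyi divergences \cite{Nguyen2010,Birrell2021}. For $c=1/2$ it is the exponential loss of boosting, whose duality with the KLD is studied in \cite{Lebanon2001}. Showing by a parallelogram identity that a minimizing sequence is Cauchy is the classical proof of the projection theorem. Csisz\'ar \cite{Csiszar1975} used this method for $I$-projections, and Csisz\'ar and Mat\'u\v{s} \cite{CsiszarMatus2012} developed a general theory of such limits for dual problems. The way we use the characteristic property is that of the $L^2$ density lemma in \cite{Fukumizu2009}; see also \cite[Section~4]{Ramdas2026}. The converse and the level bound follow known arguments and are proved here for completeness. Our contribution is the achievability proof in Section~\ref{sec:suff}. Apart from textbook facts about integration, Hilbert spaces, and the weak law of large numbers, the only result we quote is McDiarmid's inequality, which serves only to check the level.

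\subsection{Paper Organization}

Section~\ref{sec:problem} states the problems and bounds the exponent of an arbitrary test. Section~\ref{sec:suff} gives a sufficient condition for attaining this bound. Section~\ref{sec:MMD} recalls the MMD, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:conclusion} concludes.

We write $R(f)$ for $\int f\,dR$. Logarithms are natural; using base $2$, as in \cite{Zhu2021}, rescales exponents and divergences by the same factor. The KLD is $D(R\|P)=R(\log(dR/dP))$ if $R\ll P$, and is $\infty$ otherwise.

\section{Problem Statement}
\label{sec:problem}

\subsection{One- and Two-Sample Testing}

Let $\mathcal X$ be a measurable space and $\mathcal P$ the set of probability measures on it. Let $x^n$ and $y^m$ be independent i.i.d.\ samples from $P\in\mathcal P$ and $Q\in\mathcal P$, with joint law $\mathbf P_{P,Q}$ and empirical measures $\hat P_n$ and $\hat Q_m$. We include one-sample testing as the case $n=\infty$. There the sample $x^n$ is absent, and we set $\hat P_\infty\coloneqq P$ and $1/\infty\coloneqq0$.

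A test of $H_0:P=Q$ against $H_1:P\neq Q$ is given by measurable sets $\Omega_0(n,m)$ of samples on which $H_0$ is accepted. Its type-II error probability is
\[
\beta_{n,m}\coloneqq\mathbf P_{P,Q}(\Omega_0(n,m)).
\]
All limits are taken along a sequence of sample sizes with $m\to\infty$, in one of two regimes:
\begin{itemize}
\item ({\bf R1}) $n/m\to\infty$, which includes one-sample testing;
\item ({\bf R2}) $n<\infty$ and $n/(n+m)\to c\in(0,1)$.
\end{itemize}
Fix $\alpha\in(0,1)$. A test is {\it level $\alpha$} if $\mathbf P_{R,R}(\Omega_0(n,m))\geq1-\alpha$ for all sample sizes and every $R\in\mathcal P$. It is {\it asymptotically level $\alpha$} if $\liminf\mathbf P_{R,R}(\Omega_0(n,m))\geq1-\alpha$ for every $R\in\mathcal P$. In one-sample testing, these conditions are imposed only for $R=P$.

\subsection{Optimality Criterion}

The benchmark comes from the usual change of measure. The argument is that of \cite[Theorem~10]{Zhu2021}, in the compact form also found in \cite[Appendix~E.2]{Ramdas2026}.

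\begin{lemma}[Converse]
\label{lem:converse}
Every asymptotically level $\alpha$ test satisfies
\[
\limsup-\frac1m\log\beta_{n,m}\leq D(P\|Q)~\text{in {\bf R1}},\qquad
\limsup-\frac1{n+m}\log\beta_{n,m}\leq D^*~\text{in {\bf R2}}.
\]
\end{lemma}
\begin{IEEEproof}
We may assume that the bound in question is finite. In {\bf R2}, take any $R$ with $D(R\|P)$ and $D(R\|Q)$ finite. The log-likelihood ratio of $\mathbf P_{R,R}$ to $\mathbf P_{P,Q}$ is
\[
L=\sum_{i=1}^n\log\frac{dR}{dP}(x_i)+\sum_{j=1}^m\log\frac{dR}{dQ}(y_j).
\]
Splitting $\Omega_0(n,m)$ according to whether $L>\tau$ gives, for every real $\tau$,
\[
\mathbf P_{R,R}(\Omega_0(n,m))\leq\mathbf P_{R,R}(L>\tau)+e^{\tau}\beta_{n,m}.
\]
Let $\tau=nD(R\|P)+mD(R\|Q)+(n+m)\epsilon$ with $\epsilon>0$. By the weak law of large numbers, $\mathbf P_{R,R}(L>\tau)\to0$, so eventually $\beta_{n,m}\geq\frac12(1-\alpha)e^{-\tau}$. Letting $\epsilon\to0$ in the resulting bound on the exponent and taking the infimum over $R$ proves the claim. In {\bf R1}, use $R=P$, so that the first sum disappears, and $\tau=m(D(P\|Q)+\epsilon)$.
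\end{IEEEproof}

Accordingly, we call an asymptotically level $\alpha$ test {\it universally optimal} if, for every alternative,
\begin{equation}
\label{eqn:optimal}
\lim-\frac1m\log\beta_{n,m}=D(P\|Q)~\text{in {\bf R1}},\qquad
\lim-\frac1{n+m}\log\beta_{n,m}=D^*~\text{in {\bf R2}}.
\end{equation}
Infinite values are allowed.

\section{A Sufficient Condition for Universal Optimality}
\label{sec:suff}

In this section, we show that a test is universally optimal as soon as acceptance forces enough sample means to agree.

\begin{definition}
A linear space $\mathcal V$ of bounded measurable real functions on $\mathcal X$ is {\it separating} if it contains the constants and if any $R,S\in\mathcal P$ with $R(f)=S(f)$ for all $f\in\mathcal V$ are equal.
\end{definition}

Fix $P,Q\in\mathcal P$, and let $p$ and $q$ be their densities with respect to $\nu=P+Q$. For $0<c<1$, put
\[
Z_c\coloneqq\int p^cq^{1-c}\,d\nu.
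\]
The following lemma is the main step of the proof.

\begin{lemma}
\label{lem:tilt}
Let $\mathcal V$ be separating, $0<c<1$, and $z>Z_c$. Then there is an $f\in\mathcal V$ with
\begin{equation}
\label{eqn:moments}
P\bigl(e^{-f/c}\bigr)\leq z\quad\text{and}\quad Q\bigl(e^{f/(1-c)}\bigr)\leq z.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $f\in\mathcal V$, define
\[
p_f=pe^{-f/c},\qquad q_f=qe^{f/(1-c)},\qquad J(f)=\int\bigl(cp_f+(1-c)q_f\bigr)\,d\nu.
\]
Choose $f_l\in\mathcal V$ with $J(f_l)\to J^*\coloneqq\inf_{\mathcal V}J\geq0$. Since $\sqrt{p_fp_g}=p_{(f+g)/2}$ and $\sqrt{q_fq_g}=q_{(f+g)/2}$, we have
\begin{align*}
\int\Bigl(c\bigl(\sqrt{p_f}-\sqrt{p_g}\bigr)^2+(1-c)\bigl(\sqrt{q_f}-\sqrt{q_g}\bigr)^2\Bigr)d\nu
&=J(f)+J(g)-2J\Bigl(\frac{f+g}2\Bigr)\\
&\leq J(f)+J(g)-2J^*.
\end{align*}
Thus $\sqrt{p_{f_l}}$ and $\sqrt{q_{f_l}}$ are Cauchy sequences in $L^2(\nu)$. Passing to a subsequence, we obtain $u,v\geq0$ such that $p_{f_l}\to u$ and $q_{f_l}\to v$, both in $L^1(\nu)$ and almost everywhere (a.e.).

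Let $g\in\mathcal V$ and $s\in\mathbb R$. Because $g$ is bounded,
\[
J^*\leq\lim_{l\to\infty}J(f_l+sg)=\int\bigl(c\,ue^{-sg/c}+(1-c)\,ve^{sg/(1-c)}\bigr)\,d\nu,
\]
with equality at $s=0$. The derivative of the right side at $s=0$ therefore vanishes, that is,
\[
\int gu\,d\nu=\int gv\,d\nu\quad\text{for all }g\in\mathcal V.
\]
Taking $g=1$ shows that $u$ and $v$ have the same mass. If this mass is positive, we normalize it to one and use that $\mathcal V$ is separating to get $u=v$ a.e. If it is zero, then $u=v=0$ a.e.

Finally, $p_f^c\,q_f^{1-c}=p^cq^{1-c}$ for every $f$. Passing to the limit gives $u=v=u^cv^{1-c}=p^cq^{1-c}$ a.e. Hence $\int p_{f_l}\,d\nu$ and $\int q_{f_l}\,d\nu$ both tend to $Z_c$, and $f=f_l$ satisfies (\ref{eqn:moments}) for large $l$.
\end{IEEEproof}

We now feed this function into a Chernoff bound.

\begin{theorem}
\label{thm:suff}
Let $\mathcal V$ be separating. A test is universally optimal if
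\begin{enumerate}
\item[a)] it is asymptotically level $\alpha$;
\item[b)] for each $f\in\mathcal V$, there are numbers $\epsilon_{n,m}\to0$ such that $\hat P_n(f)-\hat Q_m(f)\leq\epsilon_{n,m}$ on $\Omega_0(n,m)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:converse}, it remains to bound the exponents from below. Let $0<c<1$ and $z>Z_c$, take $f$ from Lemma~\ref{lem:tilt}, and put
\[
t\coloneqq\min\Bigl\{\frac nc,\frac m{1-c}\Bigr\}.
\]
Since $ct/n\leq1$, Jensen's inequality gives
\[
\mathbf E\,e^{-t\hat P_n(f)}=\bigl[P(e^{-tf/n})\bigr]^n\leq\bigl[P(e^{-f/c})\bigr]^{ct}\leq z^{ct}.
\]
For $n=\infty$, the second expression is to be read as $e^{-tP(f)}$, and Jensen's inequality applies again. In the same way, $\mathbf E\,e^{t\hat Q_m(f)}\leq z^{(1-c)t}$. Condition~b), Markov's inequality, and independence yield
\begin{equation}
\label{eqn:chernoff}
\beta_{n,m}\leq e^{t\epsilon_{n,m}}\,\mathbf E\,e^{-t\hat P_n(f)}\,\mathbf E\,e^{t\hat Q_m(f)}\leq\bigl(ze^{\epsilon_{n,m}}\bigr)^t.
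\end{equation}
As $\epsilon_{n,m}\to0$ and $z>Z_c$ is arbitrary,
\begin{equation}
\label{eqn:rate}
\liminf-\frac1t\log\beta_{n,m}\geq-\log Z_c.
\end{equation}

In {\bf R2}, take $c=\lim n/(n+m)$, so that $t/(n+m)\to1$. We need $-\log Z_c\geq D^*$, which is trivial if $Z_c=0$. Otherwise, let $R$ have density $r=p^cq^{1-c}/Z_c$. Then $c\log(r/p)+(1-c)\log(r/q)=-\log Z_c$ wherever $r>0$. Integrating against $R$ gives
\[
-\log Z_c=cD(R\|P)+(1-c)D(R\|Q)\geq D^*.
\]

In {\bf R1}, for each fixed $c$ we eventually have $t=m/(1-c)$. With $w=q/p$, which is defined $P$-a.e., (\ref{eqn:rate}) gives
\[
\liminf-\frac1m\log\beta_{n,m}\geq\frac{-\log Z_c}{1-c}\geq\frac{1-Z_c}{1-c}=\int\frac{1-w^{1-c}}{1-c}\,dP.
\]
By concavity of $w\mapsto w^{1-c}$, the integrand is at least $1-w$, which is $P$-integrable. As $c\uparrow1$, the integrand tends to $-\log w\in(-\infty,\infty]$. By Fatou's lemma, the exponent is at least $P(-\log w)=D(P\|Q)$.
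\end{IEEEproof}

\begin{remark}
In fact $D^*=-\log Z_c$, which is $1-c$ times the R\'enyi divergence of order $c$ \cite[Theorem~30]{vanErven2014}. This form of the exponent is noted in \cite{Grootveld2026,Ramdas2026}. We used only the inequality verified above.
\end{remark}

\section{Maximum Mean Discrepancy}
\label{sec:MMD}

Let $k:\mathcal X\times\mathcal X\to\mathbb R$ be a jointly measurable positive definite kernel with $k(x,x)\leq K$ for all $x$, where $0<K<\infty$. Let $\mathcal H_k$ be its RKHS, with norm $\|\cdot\|$. Each $h\in\mathcal H_k$ satisfies $|h(x)|=|\langle h,k(x,\cdot)\rangle|\leq\sqrt K\|h\|$. It is also measurable, being a pointwise limit of linear combinations of the functions $k(x,\cdot)$. By the Riesz representation theorem, each $R\in\mathcal P$ has an embedding $\mu_k(R)\in\mathcal H_k$ with $R(h)=\langle h,\mu_k(R)\rangle$ for all $h\in\mathcal H_k$. The MMD is
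\[
d_k(R,S)\coloneqq\|\mu_k(R)-\mu_k(S)\|,
\]
and $k$ is {\it characteristic} if $\mu_k$ is injective on $\mathcal P$.

To set the threshold we follow \cite{Gretton2012} and use McDiarmid's inequality \cite{McDiarmid1989}. It states that if $W$ is a measurable function of finitely many independent random variables, and changing the $i$-th variable changes $W$ by at most $b_i$, then $\mathbf P(W>\mathbf EW+\epsilon)\leq\exp(-2\epsilon^2/\sum_ib_i^2)$ for all $\epsilon>0$.

\begin{lemma}
\label{lem:level}
Let $\sigma=\sqrt{K/n+K/m}$. If $\mu_k(P)=\mu_k(Q)$, then
\[
\mathbf P_{P,Q}\Bigl(d_k(\hat P_n,\hat Q_m)>\sigma\bigl(1+\sqrt{2\log(1/\alpha)}\bigr)\Bigr)\leq\alpha.
\]
\end{lemma}
\begin{IEEEproof}
With $\mu$ denoting the common embedding, the statistic equals
\[
W=\Bigl\|\frac1n\sum_{i=1}^n\bigl(k(x_i,\cdot)-\mu\bigr)-\frac1m\sum_{j=1}^m\bigl(k(y_j,\cdot)-\mu\bigr)\Bigr\|,
\]
where the first sum is absent if $n=\infty$. The vectors in parentheses are independent and centered, with mean squared norm at most $K-\|\mu\|^2$. Hence $(\mathbf EW)^2\leq\mathbf EW^2\leq\sigma^2$. Changing one $x_i$ or one $y_j$ changes $W$ by at most $2\sqrt K/n$ or $2\sqrt K/m$, respectively, so $\sum_ib_i^2=4\sigma^2$. Apply McDiarmid's inequality with $\epsilon=\sigma\sqrt{2\log(1/\alpha)}$.
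\end{IEEEproof}

\section{Asymptotically Optimal One- and Two-Sample Tests}
\label{sec:main}

\subsection{Exact and Optimal Error Exponents}

The main theorem now amounts to checking the two conditions of Theorem~\ref{thm:suff}.

\begin{theorem}
\label{thm:main}
Let $\mathcal X$ be a measurable space, and let $k$ be a jointly measurable characteristic kernel with $k(x,x)\leq K$ for all $x$. Let the thresholds satisfy
\begin{equation}
\label{eqn:threshold}
\gamma_{n,m}\geq\sqrt{K/n+K/m}\,\bigl(1+\sqrt{2\log(1/\alpha)}\bigr)\quad\text{and}\quad\gamma_{n,m}\to0.
\end{equation}
Then the test that accepts $H_0$ when $d_k(\hat P_n,\hat Q_m)\leq\gamma_{n,m}$ is level $\alpha$, and for all $P\neq Q$:
\begin{enumerate}
\item[a)] in one-sample testing, and in two-sample testing with $n/m\to\infty$,
\[\lim-\frac1m\log\beta_{n,m}=D(P\|Q);\]
\item[b)] in two-sample testing with $n/(n+m)\to c\in(0,1)$,
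\[\lim-\frac1{n+m}\log\beta_{n,m}=D^*.\]
\end{enumerate}
In each case, no asymptotically level $\alpha$ test has a larger exponent, even as a limit superior.
\end{theorem}
\begin{IEEEproof}
The test is level $\alpha$ by Lemma~\ref{lem:level}. The space $\mathcal V=\{h+a:h\in\mathcal H_k,\,a\in\mathbb R\}$ is separating because $k$ is characteristic. For $f=h+a$, on the acceptance region,
\[
\hat P_n(f)-\hat Q_m(f)=\bigl\langle h,\mu_k(\hat P_n)-\mu_k(\hat Q_m)\bigr\rangle\leq\|h\|\,\gamma_{n,m}\to0.
\]
Theorem~\ref{thm:suff} gives a) and b), and the last assertion is Lemma~\ref{lem:converse}.
\end{IEEEproof}

The kernels in \cite{Zhu2021} are continuous on a Polish space and satisfy $0\leq k\leq K$, so they meet our assumptions. The thresholds used there are
\[
\sqrt{2K/m}\,\bigl(1+\sqrt{\log(1/\alpha)}\bigr)\quad\text{and}\quad
2\sqrt{K/n}+2\sqrt{K/m}+\sqrt{2(K/n+K/m)\log(2/\alpha)}
\]
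for one and two samples, respectively. Both satisfy (\ref{eqn:threshold}), whether their logarithms are read in base $e$ or base $2$. Theorem~\ref{thm:main} therefore contains Theorems~5, 6, 9, and 10 of \cite{Zhu2021}.

\subsection{Remarks}

\subsubsection{Finite samples}
The bound (\ref{eqn:chernoff}) holds for all sample sizes. For each $c\in(0,1)$ and $z>Z_c$, it gives
\[
\mathbf P_{P,Q}\bigl(d_k(\hat P_n,\hat Q_m)\leq\gamma\bigr)\leq\bigl(ze^{C\gamma}\bigr)^{\min\{n/c,\,m/(1-c)\}}\quad\text{for all }n,m\text{ and }\gamma\geq0.
\]
Here $C=\|h\|$ depends only on $P$, $Q$, $k$, $c$, and $z$. The proof does not give an explicit value for $C$.

\subsubsection{Kernel assumption}
The characteristic property cannot be dropped. If $P\neq Q$ have the same embedding, then Lemma~\ref{lem:level} gives $\beta_{n,m}\geq1-\alpha$ for the test in Theorem~\ref{thm:main}. Thus, for a bounded measurable kernel, this test is universally optimal exactly when the kernel is characteristic. Whether the MMD metrizes weak convergence is immaterial. In particular, the four theorems of \cite{Zhu2021} cited above hold as stated, despite the counterexamples in \cite{SimonGabriel2023}.

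\subsubsection{General sample spaces}
The extension to Polish spaces that are not locally compact is proposed as future work in \cite{Zhu2021}. Theorem~\ref{thm:main} covers them, and an admissible kernel always exists. Let $A_1,A_2,\ldots$ be a countable base of the topology that is closed under finite intersections, and set $k(x,y)=\sum_l2^{-l}\mathbf 1_{A_l}(x)\mathbf 1_{A_l}(y)$. Then $d_k^2(R,S)=\sum_l2^{-l}(R(A_l)-S(A_l))^2$, which vanishes only if $R=S$.

\subsubsection{Other statistics}
Let $\mathcal X$ be Polish and let $d$ metrize weak convergence. If a one-sample test accepts only when $d(P,\hat Q_m)\leq\gamma_m$, with $\gamma_m\to0$, then Condition~b) of Theorem~\ref{thm:suff} holds with $\mathcal V$ the bounded continuous functions, since $S\mapsto S(f)$ is continuous at $P$. We thereby also recover the sufficient condition \cite[Theorem~2]{Zhu2021}, from which that paper derives its exponent for kernel Stein discrepancy tests.

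\section{Conclusion and Discussion}
\label{sec:conclusion}

We have shown that the optimal error exponents of the MMD tests follow from a scalar Chernoff bound, with the function in the exponent supplied by Lemma~\ref{lem:tilt}. The argument bypasses the extended Sanov theorem of \cite{Zhu2021} and does not reprove it. That theorem applies to arbitrary sets of pairs of measures, whereas here it was enough to enclose the acceptance region in one half-space. A natural next question is how the constant $C$ grows as $z\downarrow Z_c$ for particular kernels and smooth densities, since this would quantify the effect of the kernel at finite sample sizes.

\end{document}
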